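# Infinite Constellations to All Orders: A Matching Converse and an Optimality Test for Every Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gaussian channel without a power constraint in dimension $n$. Ingber, Zamir and Feder found the largest normalized log density (NLD) at a fixed error probability up to $O(1/n)$. We find it up to $\exp(-cn^{1/250})$, which gives every term of its asymptotic expansion. Two bounds are proved with this accuracy. First, no infinite constellation has a smaller error probability than a Poisson point process. Second, the error probability of *every* lattice exceeds the Poisson value by at most the excess of its truncated union bound over the Minkowski–Hlawka average. Thus one linear inequality on the distance spectrum certifies that a given lattice is optimal to all orders, for maximum likelihood decoding and for list decoding at once. The bounds also determine the optimal error probability, with stretched-exponential relative error, at every NLD above the critical one.

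## I. Introduction

In Poltyrev's model [1] the codebook is an infinite constellation (IC) in $\mathbb R^n$, the noise $Z$ is white Gaussian with variance $\sigma^2$, and the NLD $\delta$ plays the role of the rate. Reliable decoding is possible up to $\delta^*=-\frac12\log(2\pi e\sigma^2)$. Ingber, Zamir and Feder [2] proved that the best NLD at error probability $\varepsilon$ is

$$\delta_\varepsilon(n)=\delta^*-\sqrt{\tfrac1{2n}}\,Q^{-1}(\varepsilon)+\frac{\log n}{2n}+O\Big(\frac1n\Big).\tag{1}$$

Their converse (the sphere bound) and their achievability bound (the ML bound) differ at order $1/n$, so these cannot give a further term. We show that neither is tight. The correct quantity is the error probability of a Poisson codebook,

$$P_e^{\rm P}(n,\delta)=\mathbb E\big[1-\exp(-e^{n\delta}V_n\|Z\|^n)\big],\tag{2}$$

where $V_n$ is the volume of the unit ball. Throughout, $m=\lceil n^{1/250}\rceil$ and $n$ exceeds an absolute constant.

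### A. Two-Sided Performance Bounds

Every IC $\mathcal S$ and every lattice $\Lambda$ with NLD $\delta$ satisfy

$$P_e(\mathcal S)\ge P_e^{\rm P}(n,\delta)-e^{-m/8},\tag{3}$$

$$P_e(\Lambda)\le P_e^{\rm P}(n,\delta)+\big[W(\Lambda)-\overline W\big]+e^{-m/8}.\tag{4}$$

Here $W(\Lambda)$ is the union bound restricted to noise vectors in a suitable ball, and $\overline W$ is its Minkowski–Hlawka average. The quantity $W(\Lambda)$ depends only on the lengths of the lattice vectors. Any lattice with $W(\Lambda)\le\overline W$ is therefore optimal to within $2e^{-m/8}$. The same test works for all list sizes up to $m/10$.

### B. Fixed NLD

For every fixed $\delta$ above the critical NLD, the optimal error probability equals $P_e^{\rm P}(n,\delta)(1+O(e^{-cm}))$, with $c=c(\delta)>0$. In [2] it was determined up to a constant factor.

### C. Fixed Error Probability

We determine $\delta_\varepsilon(n)$ up to $O(e^{-m/8})$ and obtain its complete expansion. With $z=Q^{-1}(\varepsilon)$ and Euler's constant $\gamma_E$, it begins

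$$\delta_\varepsilon(n)=\delta^*-\frac z{\sqrt{2n}}+\frac{\log(\pi n)}{2n}+\frac{z^2+2-6\gamma_E}{6n}-\frac{z^3+(5+3\pi^2)z}{18\sqrt2\,n^{3/2}}+\cdots.\tag{5}$$

Sections II and III contain definitions and earlier work. Section IV derives the bounds from an inequality on coverings by balls, which is proved in Section V. Sections VI and VII treat the two asymptotic regimes. Three technical lemmas are proved in the appendices.

## II. Definitions

### A. Notation

An IC is a locally finite set $\mathcal S\subset\mathbb R^n$. Let $M(a)$ count its points in the cube of side $a$ centered at the origin. Its density is $\gamma=\limsup_{a\to\infty}M(a)/a^n$, and its NLD is $\delta=\frac1n\log\gamma$.

The decoder with list size $L$ outputs the $L$ points nearest to the received vector, so $L=1$ is maximum likelihood (ML) decoding. The error probability $P_e(\mathcal S)$ is the upper limit, as $a\to\infty$, of the average error probability of the points in the cube. For a lattice it is also the maximal error probability. We write $P_e(n,\delta)$ for the optimal error probability and $\delta_\varepsilon(n)$ for the optimal NLD, suppressing $L$.

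The volume-to-noise ratio (VNR) is $\mu=e^{2(\delta^*-\delta)}$. The critical NLD corresponds to $\mu=2$, and the sphere packing exponent is $E_{sp}=\frac12(\mu-1-\log\mu)$. The letters $C,c$ denote positive constants that may change from line to line. They are absolute in Sections IV and V and in the appendices.

### B. The Poisson Value

Let $U=\gamma V_n\|Z\|^n$, and let $\Gamma_L$ be an independent Gamma variable with shape $L$ and unit scale. Extending (2), put

$$P_e^{\rm P}(n,\delta)=\Pr\{\Gamma_L<U\}.\tag{6}$$

The noise can be generated by drawing $R$ with $R^2/\sigma^2\sim\chi^2_{n+2}$ and then drawing $Z$ uniformly from the ball of radius $R$. Given $R$, the variable $U$ is uniform on $[0,\tilde U]$, where $\tilde U=\gamma V_nR^n$.

Let $g_L(u)=\mathbb E(L-{\rm Poi}(u))_+$, where ${\rm Poi}(u)$ is a Poisson variable with mean $u$. Since $-g_L'(u)=\Pr\{\Gamma_L>u\}$,

$$1-P_e^{\rm P}=\mathbb E\,\frac{L-g_L(\tilde U)}{\tilde U}.\tag{7}$$

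Our error term is

$$\mathcal E=\mathbb E\min\{\tilde U,\ e^{-m/4}/\tilde U\}\le e^{-m/8}.\tag{8}$$

Finally, define $r_0$ by $\gamma V_nr_0^n=m$ and set

$$W(\Lambda)=\sum_{\lambda\in\Lambda\setminus\{0\}}\Pr\{\|Z-\lambda\|\le\|Z\|\le r_0\},\qquad \overline W=\mathbb E\big[U1_{\{U\le m\}}\big].\tag{9}$$

## III. Previous Results

### A. Converse Bounds

The sphere bound and the ML bound of [2] read $P_e^{SB}=\Pr\{U>1\}$ and $P_e^{MLB}=\mathbb E\min\{U,1\}$. For $1<\mu<2$ the ratio $P_e^{MLB}/P_e^{SB}$ tends to $1/(2-\mu)$.

Similar gaps remain for other channels. Moulin [3] determined the optimal log code size for regular memoryless channels within a few nats. For the power-constrained Gaussian channel, Taricco [4] narrowed the gap in the constant term to $\gamma_E$, and he reports a draft that lowers the equal-energy converse by $0.0529$ nats. Euler's constant also appears in Zlatanov's high-SNR analysis [5].

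The underlying geometric question goes back to Erdős, Few and Rogers [6], who asked how much of space can be covered by equal balls of a given density. Hoehner and Kur [7] showed that the random value $1-1/e$ is asymptotically optimal for antipodal families of a growing number, $\exp(o(\sqrt n))$, of equal spherical caps with total measure one. Mulgund's proof of the weak simplex conjecture [8] gives a sharp converse when the dimension is unrestricted.

### B. Achievability Bounds

Siegel's mean value theorem [9] states that the average of $\sum_{\lambda\ne0}f(\lambda)$ over Haar-random lattices of density $\gamma$ is $\gamma\int f$, for integrable $f\ge0$. In particular, the average of $W(\Lambda)$ is $\overline W$.

Poisson codebooks were studied by Anantharam and Baccelli [10]. The Poisson approximation of Schmidt [11], strengthened by Klartag [12], implies that Haar-random lattices attain (2) on average, up to an exponentially small error. That argument needs higher moments of the Haar measure. Bound (4) concerns an individual lattice and uses only its distance spectrum. Earlier spectrum-based bounds, such as those of Domb and Feder [13], retain the loss of the union bound.

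### C. Methods

Differentiating in time to obtain a sum over pairs is in the spirit of Slepian's comparison argument [14]. Lemma 5 below is modeled on the linear programming method of Cohn and Elkies [15]. Cohn and de Courcy-Ireland [16] used that method to show that random lattices asymptotically minimize certain Gaussian pair energies.

## IV. Bounds for Finite Dimensional IC's

### A. An Inequality for the Covering Multiplicity

Consider a periodic family of equal balls, with finitely many balls per period. Let $N(y)$ be the number of balls containing $y$, and let $\langle\cdot\rangle$ denote the average over a period cell. Put

$$u=\langle N\rangle,\qquad d_L=\langle(L-N)_+\rangle-g_L(u).$$

**Theorem 1.** *If $u\le m$ and $1\le L\le4m$, then $d_L\ge-e^{-m}$.*

In words, $N$ nearly dominates ${\rm Poi}(u)$ in the convex order. The proof is in Section V.

Because the means agree, $d_L=\langle(N-L)_+\rangle-\mathbb E({\rm Poi}(u)-L)_+$. The identity $\sum_{l\ge1}(k-l)_+=\binom k2$ then gives

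$$\sum_{l\ge1}d_l=\Big\langle\binom N2\Big\rangle-\frac{u^2}2,\qquad\sum_{l\ge1}(-d_l)_+\le\frac{u^2}2.\tag{10}$$

If $L\le m/10$ and $u\ge m$, then $g_L(u)\le L2^Le^{-m/2}\le e^{-m/3}$. Hence, for $L\le m/10$ and all $u$,

$$d_L\ge-\min\{u^2,e^{-m/4}\}.\tag{11}$$

### B. The Converse

**Theorem 2.** *For $L\le m/10$, every IC with NLD $\delta$ satisfies $P_e(\mathcal S)\ge P_e^{\rm P}(n,\delta)-\mathcal E$.*

*Proof.* Condition on $R=r$. Place balls of radius $r$ around the $M(a)$ points in the cube, and repeat them with period $a+2r$. Different copies do not overlap, and the mean multiplicity is $u_a=M(a)V_nr^n/(a+2r)^n$.

An output $y$ can come from $N(y)$ of the points in the cube, and at most $L$ of these are listed. By (11), their average probability of correct decoding is at most

$$\frac{\langle\min\{N,L\}\rangle}{u_a}\le\frac{L-g_L(u_a)}{u_a}+\min\{u_a,e^{-m/4}/u_a\}.$$

The right side is bounded and continuous in $u_a$. Average over $R$, let $a\to\infty$ along a sequence with $M(a)/a^n\to\gamma$, and use (7) and (8). ∎

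### C. An Achievability Bound for Every Lattice

**Theorem 3.** *For $L\le m/10$, every lattice with NLD $\delta$ satisfies*

$$P_e(\Lambda)\le P_e^{\rm P}(n,\delta)+W(\Lambda)-\overline W+\mathcal E.$$

*Proof.* Write $d_l(r)$ for the value of $d_l$ for balls of radius $r$ around $\Lambda$, and let $d(r)=\sum_ld_l(r)$. Given $R=r$, decoding is correct with probability exactly $\langle\min\{N,L\}\rangle/u$. Thus

$$P_e(\Lambda)-P_e^{\rm P}=\mathbb E[d_L(R)/\tilde U].$$

Let $r\le r_0$. Theorem 1 gives $d_l\ge-e^{-m}$ for $l\le4m$. For $l>4m$ we have $d_l\ge-\mathbb Ee^{{\rm Poi}(u)-l}\ge-e^{2m-l}$. Together with (10), this yields

$$d_L(r)\le d(r)+\min\{u^2,5me^{-m}\}.$$

For $r>r_0$, monotonicity of $N$ in the radius gives $d_L(r)\le d_L(r_0)+g_L(m)$. So for every $r$,

$$d_L(r)\le d(\min\{r,r_0\})+\min\{u^2,e^{-m/4}\}.$$

The set $\{x:\|x-\lambda\|\le\|x\|\le r\}$ is half of the intersection of the balls of radius $r$ around $0$ and $\lambda$. Hence, by (10),

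$$d(r)=\gamma\sum_{\lambda\ne0}{\rm vol}\{x:\|x-\lambda\|\le\|x\|\le r\}-\frac{u^2}2.$$

It follows that $\mathbb E[d(\min\{R,r_0\})/\tilde U]=W(\Lambda)-\overline W$. ∎

**Corollary 1.** *Let $L\le m/10$. Then $|P_e(n,\delta)-P_e^{\rm P}(n,\delta)|\le\mathcal E$, also if only lattices are allowed. Moreover, in any ensemble of lattices with NLD $\delta$ and $\mathbb EW(\Lambda)\le\overline W+\mathcal E$,*

$$\Pr\{P_e(\Lambda)>P_e^{\rm P}+x\mathcal E\}\le3/x\qquad(x>0).$$

*Proof.* By Siegel's theorem some lattice has $W(\Lambda)\le\overline W$. For the second claim, $P_e(\Lambda)-P_e^{\rm P}+\mathcal E$ is nonnegative and has mean at most $3\mathcal E$. ∎

The second claim applies, for example, to Loeliger's Construction A ensembles over sufficiently large primes [17].

## V. Proof of Theorem 1

We move the centers by independent Brownian motions. At a time $T_1$ the multiplicity at each point is nearly Poisson, so Jensen's inequality gives the claim with some surplus. The task is to carry it back to time zero.

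The time derivative is a sum over pairs of balls. Close pairs have the favorable sign, and remote pairs are rare. The remaining pairs have no definite sign, but their effect is a polynomial of low degree on a much longer interval $[0,T_2]$. We show that this polynomial cannot use up the surplus on $[0,T_1]$.

### A. Smoothing

Rescale so that the balls are $s_i+B$, where $B$ has radius $n$. The surface area of $B$ then equals its volume $|B|$. By (10) we may assume $u\ge e^{-m}$. Write $g=g_L$ and set

$$K=m^4,\quad T_1=m^{16},\quad T_2=m^{77},\quad S=m^{100},\quad \eta=m^{-97},\quad\xi=m^{-120},\quad t_0=e^{-4m}.$$

Note that $\sqrt n\sim m^{125}$. We write "neg" for any quantity of absolute value at most $m^{-cm}$.

Let $\varphi_t$ be the $N(0,tI)$ density. Put $p=1_B*\varphi_t$ and $p_i(y)=p(y-s_i)$. In this section and the appendices, $N=\sum_ip_i$. Let $\beta_i$ be independent Bernoulli variables with means $p_i$, and define

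$$\Phi=\mathbb E\Big(L-\sum_i\beta_i\Big)_+,\qquad A(t)=\langle\Phi\rangle.$$

We must show that $A(0)\ge g(u)-e^{-m}$. The function $\Phi$ is 1-Lipschitz in each $p_i$, and $\int|p-1_B|\le|B|\sqrt{nt}$. Therefore

$$|A(0)-A(t_0)|\le u\sqrt{nt_0}\le e^{-m}/2.\tag{12}$$

From now on $t_0\le t\le2S$. Gaussian decay justifies termwise differentiation of all the series below.

For a finite set $J$ of indices, let $\Phi_J$ be the mixed partial derivative of $\Phi$ in the variables $p_j$, $j\in J$. Since $\Pr\{\sum_{l\notin J}\beta_l\le L\}\le2^Le^{-(N-|J|)/2}$,

$$|\Phi_J|\le e^{Cm-N/2}\qquad(|J|\le2m).\tag{13}$$

Also $\Phi_{ij}=\Pr\{\sum_{l\ne i,j}\beta_l=L-1\}\ge0$, and

$$\sum_{J\not\ni i,j,\ |J|\le2k}|\Phi_{J\cup\{i,j\}}|\prod_{l\in J}p_l(1-p_l)\le(L+N)^{2k}\,\Phi_{ij}.\tag{14}$$

To see this, let $\Psi$ be the indicator of the event defining $\Phi_{ij}$. The summand equals $|\mathbb E[\Psi\prod_{l\in J}(\beta_l-p_l)]|$, and on that event $\sum_{l\ne i,j}|\beta_l-p_l|\le L-1+N$.

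Let $\nabla_i=-\partial/\partial s_i$ and $D_{ij}=\nabla_i\cdot\nabla_j$. Suppose that $P$ is $\Phi$, or $p_ip_j$, or is obtained from these by applying operators $D_{ij}$ and taking linear combinations. Then $P$ is affine in each function $p_i$, so $\partial_tP=\frac12\sum_i\nabla_i\cdot\nabla_iP$. Since $\nabla=\sum_i\nabla_i$,

$$\big(\tfrac12\Delta-\partial_t\big)P=\sum_{\{i,j\}}D_{ij}P,\tag{15}$$

where the sum is over unordered pairs of distinct indices.

### B. Three Estimates

Put $v(y)=(\|y\|^2-n^2)/(2n)$. The radial function $p$ is a function of $v$, and we let $h=-\partial_vp$. Write $v_i,h_i$ for the values at $y-s_i$. The index $i$ is *on shell* at $(t,y)$ if $|v_i-t/2|\le\sqrt{Kt}$.

Put $\rho_{ij}=1-\|s_i-s_j\|^2/(2n^2)$. A pair is *close* if $\rho_{ij}>\eta$, *remote* if $\rho_{ij}<-1/S$, and *neutral* otherwise. These classes do not depend on $t$ or $y$.

**Lemma 1.** *Let $\tau=\min\{t,1\}$, $b=m^4/\sqrt\tau$ and $0\le l\le2m$. On shell,*

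$$0<h\le bp(1-p),\qquad|\partial_v^lh|\le b^lh.$$

*If also $t\ge T_1$, then $h\le Cp$, $|(1+\partial_v)^lh|\le m^{-4l}h$ and $|\Delta p|\le C\sqrt{K/t}\,p$.*

*Proof.* Appendix A.

**Lemma 2.** *Suppose that all indices involved are on shell.*

*(a) Let $e_1,\dots,e_k$ be pairs with union $J$, where $k\le m$, and let $j$ occur in $k_j$ of them. Then*

$$\Big|D_{e_1}\cdots D_{e_k}\prod_{j\in J}p_j\Big|\le\prod_{a=1}^k(|\rho_{e_a}|+\xi)\prod_{j\in J}b^{k_j-1}h_j.$$

*(b) For a single pair put $\rho=\rho_{ij}$, $G_l=(D_{ij}-\rho)^lD_{ij}(p_ip_j)$ and $\theta=3m^{-4}|\rho|+\xi$. Then $|G_0-\rho h_ih_j|\le\xi h_ih_j$. If $t\ge T_1$ and $l\le m+1$, then*

$$|G_l|\le\theta^l(|\rho|+\xi)h_ih_j.$$

*Proof.* Appendix B.

**Lemma 3.** *Let $\bar p_i=\max_{1\le|\alpha|\le2m}|\partial^\alpha p_i|$, and put*

$$X=\sum_i\bar p_i,\qquad X'=\sum_{i\text{ off shell}}\bar p_i+\sum_{\{i,j\}\text{ remote}}\bar p_i\bar p_j.$$

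*Then $\langle e^{-N/2}(1+N+X)^{2m}X'\rangle\le e^{-cK}$.*

*Proof.* Appendix C.

Below, each term is a product of at most $2m$ derivatives of the $p_i$, with a coefficient bounded by $e^{O(m^2)-N/2}$ and possibly a factor $N^2$. We call a term *exceptional* if it involves an off-shell index or a remote pair. By Lemma 3, the exceptional terms have total average at most $e^{-cK}$ in absolute value.

### C. Polynomial Approximation

Define the contribution of the close pairs by

$$I(t)=\Big\langle\sum_{\{i,j\}\text{ close, on shell}}\Phi_{ij}\,\nabla p_i\cdot\nabla p_j\Big\rangle.$$

For these pairs $\nabla p_i\cdot\nabla p_j=G_0\ge\frac12\rho_{ij}h_ih_j$, so $I\ge0$.

**Lemma 4.** *There is a polynomial $q$ of degree less than $m$ such that $q(T_1)=A(T_1)$, $A(t_0)\ge q(t_0)-{\rm neg}$, and*

$$|A(s)-q(s)|\le2\int_{T_1}^{T_2}I\,dt+{\rm neg}\qquad(T_1\le s\le T_2).$$

*Proof.* Let $\mathcal M$ be the sum of $D_{ij}$ over the neutral pairs, and $\mathcal M'$ the sum over the other pairs. Put $F_k=\langle\mathcal M^k\Phi\rangle$ and $I_k=\langle\mathcal M'\mathcal M^k\Phi\rangle$. Averaging (15) gives

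$$F_k'=-F_{k+1}-I_k.$$

We claim that, for $1\le k<m$,

$$|I_0-I|\le e^{-cK},\qquad|I_k|\le\Big(\frac{m^{-78}}\tau\Big)^kI+e^{-cK},\qquad|F_m|\le\Big(\frac{m^{-78}}\tau\Big)^m+e^{-cK}.\tag{16}$$

We use $D_{e_1}\cdots D_{e_k}\Phi=\Phi_J\,D_{e_1}\cdots D_{e_k}\prod_Jp_j$ and discard the exceptional terms. This proves the first estimate.

For $F_m$, at most $(2m)^{2m}$ sequences have a given union $J$. Lemmas 1 and 2(a) and (13) bound the remaining terms by

$$e^{Cm}(2m)^{2m}(2\eta b^2)^m(1+N)^{2m}e^{-N/2}\le(Cm^4\eta b^2)^m.$$

For $I_k$, the same bounds show that the region $N>K$ contributes at most $e^{-cK}$. Where $N\le K$, fix the close pair $\{i,j\}$ and apply $h_l\le bp_l(1-p_l)$ to every other index. By (14), the sum over the $k$ neutral pairs is at most

$$2\rho_{ij}h_ih_j\,(2m)^{2k}(2\eta b^2)^k(2K)^{2k}\,\Phi_{ij}.$$

Since $m^2K^2\eta b^2=m^{-79}/\tau$, this proves (16).

Now set $q(s)=\sum_{k<m}(T_1-s)^kF_k(T_1)/k!$. Differentiating $\sum_{k<m}(t-s)^kF_k(t)/k!$ in $t$ gives

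$$A(s)=q(s)+\int_s^{T_1}\Big[\sum_{k<m}\frac{(t-s)^k}{k!}I_k(t)+\frac{(t-s)^{m-1}}{(m-1)!}F_m(t)\Big]dt.$$

For $s\in[t_0,T_2]$ and $t$ between $s$ and $T_1$, we have $|t-s|/\tau\le T_2=m^{77}$. By (16), the $F_m$ term is at most $m^{1-m}/t_0+e^{-cK}$ in absolute value. The whole bracket therefore lies between $I/2-{\rm neg}$ and $2I+{\rm neg}$. ∎

### D. A Key Lemma

Let $P_2=\sum_ip_i^2$. Then $\langle P_2\rangle=u\Pr\{x+w\in B\}$, with $x$ uniform in $B$ and $w\sim N(0,2tI)$ independent. We have

$$v(x+w)=v(x)+\frac{x\cdot w}n+\frac{\|w\|^2}{2n}.\tag{17}$$

Outside an event of probability $Ce^{-ct}$, the three terms exceed $-t/4$, $-t/4$ and $t/2$ respectively. Hence $\langle P_2\rangle\le e^{-cK}$ for $t\ge T_1$.

By Le Cam's inequality [18], the total variation distance between $\sum_i\beta_i$ and ${\rm Poi}(N)$ is at most $P_2$. Since $g''(x)=e^{-x}x^{L-1}/(L-1)!$, we get

$$|\Phi-g(N)|\le LP_2,\qquad|\Phi_{ij}-g''(N)|\le P_2+2\sqrt{P_2}.$$

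Let $Y$ be the sum of $\nabla p_i\cdot\nabla p_j$ over the close on-shell pairs. For $t\ge T_1$ we have $0\le Y\le CN^2$. Using (13) where $N>K$, we conclude that

$$A(t)=\langle g(N)\rangle+{\rm neg},\qquad I(t)\le\langle g''(N)Y\rangle+{\rm neg}\qquad(t\ge T_1).\tag{18}$$

Let $\Theta$ be the value of $\langle g(N)\rangle-g(u)$ at time $T_1$. Jensen's inequality and the identity $\frac d{dt}\langle g(N)\rangle=-\frac12\langle g''(N)|\nabla N|^2\rangle$ give

$$0\le\langle g(N)\rangle-g(u)\le\Theta\quad(t\ge T_1),\qquad\int_{T_1}^{2S}\langle g''(N)|\nabla N|^2\rangle\,dt\le2\Theta.\tag{19}$$

The next lemma shows that the close pairs cannot matter much unless the surplus $\Theta$ is large.

**Lemma 5.** $\displaystyle\int_{T_1}^{T_2}I\,dt\le Cm^{58}\Theta+{\rm neg}$.

*Proof.* **Step 1: the region where $N$ is far from $u$.** Let $\Omega=\{|N-u|\ge u/m\}$ and

$$\mathcal B(x)=g(x)-g(u)-g'(u)(x-u)=\int_u^x(x-x')g''(x')\,dx'.$$

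On $(0,6m]$ the function $\log g''(x)$ is $Cm$-Lipschitz in $\log x$. Suppose that $x\le5m$ and $|x-u|\ge u/m$. Restrict the integral to an end interval of length $u/(2m)$ at $u$, and then to one of length $x/(2m)$ at $x$. This gives

$$x^2g''(x)+u^2g''(u)\le Cm^2\mathcal B(x).$$

The inequality persists for $x>5m$, where $x^2g''(x)$ decreases and $\mathcal B$ increases. As $\langle\mathcal B(N)\rangle\le\Theta$ by (19),

$$\big\langle\big(N^2g''(N)+u^2g''(u)\big)1_\Omega\big\rangle\le Cm^2\Theta.\tag{20}$$

Next,

$$\sum_{\{i,j\}}\nabla p_i\cdot\nabla p_j=\tfrac12|\nabla N|^2-\tfrac12\sum_i|\nabla p_i|^2.\tag{21}$$

So $Y\le\frac12|\nabla N|^2+C\eta N^2$, apart from exceptional terms. Since $\eta T_2m^2\le1$, (19) and (20) yield

$$\int_{T_1}^{T_2}\langle g''(N)Y1_\Omega\rangle\,dt\le C\Theta+{\rm neg}.$$

Fix a smooth $\chi_0$ with values in $[0,1]$, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Let $\chi=g''(u)\chi_0(m(N/u-1))$. Then $\chi\le Cg''(N)$ everywhere, and $g''(N)\le C\chi$ off $\Omega$. By (18), it remains to bound $\int_{T_1}^{T_1+S}\langle\chi Y\rangle\,dt$.

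**Step 2: an auxiliary function for each pair.** Write $s=t-T_1\in[0,S]$, and let

$$\omega(s)=\frac{s^m(1-s/S)^m}{m!},\qquad\kappa=\omega^{(m)}.$$

By Rodrigues' formula, $\kappa$ is the Legendre polynomial of degree $m$ evaluated at $1-2s/S$. Thus $|\kappa|\le1$ and $\kappa(0)=1$.

We use the Markov brothers' inequality: a polynomial $f$ of degree at most $m$ satisfies $\max|f'|\le2m^2\ell^{-1}\max|f|$ on any interval of length $\ell$. It shows that $\kappa\ge3/4$ on $[0,8/\eta]$.

For a fixed pair, (15) gives $(\frac12\Delta-\partial_t)G_l=G_{l+1}+\rho G_l$. All the estimates in this step are on shell.

For a *close* pair put

$$H_{ij}=\phi(s)G_0/\rho,\qquad\phi(s)=-\min\{\eta s/4,2\}.$$

Considering $s<8/\eta$ and $s>8/\eta$ separately shows that $\phi-\phi'/\rho-\kappa\le-\frac12$. By Lemma 2(b),

$$\big(\tfrac12\Delta-\partial_t\big)H_{ij}-\kappa G_0=(\phi-\phi'/\rho-\kappa)G_0+\phi G_1/\rho\le-\tfrac14G_0.$$

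Also $H_{ij}=0$ at $s=0$, $H_{ij}\le0$ at $s=S$, and $|H_{ij}|\le Cp_ip_j$.

For a *neutral* pair put $H_{ij}=\sum_{l=0}^mc_l(s)G_l$, where the $c_l$ are the Taylor coefficients in

$$\int_s^S\kappa(x)e^{-(\rho+\zeta)(x-s)}dx=\sum_{l\ge0}c_l(s)\zeta^l.$$

They satisfy $c_0'=\rho c_0-\kappa$ and $c_l'=\rho c_l+c_{l-1}$ for $l\ge1$. Since $\rho\ge-1/S$, also $|c_l|\le eS^{l+1}/l!$. Moreover $\theta S\le4/m$ and $\eta S=m^3$. Therefore

$$\big(\tfrac12\Delta-\partial_t\big)H_{ij}-\kappa G_0=c_mG_{m+1}={\rm neg}\cdot p_ip_j,\qquad|H_{ij}|\le Cm^3p_ip_j.$$

At $s=S$ we have $H_{ij}=0$. At $s=0$, integrating by parts $m$ times turns the generating function into $(\rho+\zeta)^m\int_0^S\omega(x)e^{-(\rho+\zeta)x}dx$. Hence

$$\sum_l|c_l(0)|\theta^l\le(|\rho|+\theta)^me^{\theta S}\int_0^S\omega(x)e^{-\rho x}dx.$$

If $|\rho|\le1/S$, the right side is at most $CS2^m/m!$, which is neg. If $\rho>1/S$, then $c_0(0)>0$ and $\theta/\rho\le4m^{-4}$, so the right side is at most $\frac54c_0(0)$. In that case $G_0\ge\frac12\rho h_ih_j$ and $|G_l|\le2\rho\theta^lh_ih_j$ give $H_{ij}\ge0$. In both cases, $H_{ij}\ge-{\rm neg}\cdot p_ip_j$ at $s=0$.

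**Step 3: summation.** Let $H$ be the sum of $H_{ij}$ over all close and neutral pairs, on shell or not. Integration by parts gives

$$\frac d{dt}\langle\chi H\rangle=-\big\langle\chi\,(\tfrac12\Delta-\partial_t)H\big\rangle+\big\langle H\,(\tfrac12\Delta+\partial_t)\chi\big\rangle.$$

Integrate over $[T_1,T_1+S]$, use Step 2, and discard the exceptional terms. We obtain

$$\frac14\int\langle\chi Y\rangle\,dt\le\int\Big\langle\chi\Big|\sum_{\{i,j\}}\nabla p_i\cdot\nabla p_j\Big|\Big\rangle dt+Cm^3\int\big\langle N^2\,\big|(\tfrac12\Delta+\partial_t)\chi\big|\big\rangle\,dt+{\rm neg}.$$

The first integral on the right is at most $C\Theta+{\rm neg}$, by (19), (21) and the identity $\langle\sum_i|\nabla p_i|^2\rangle=-\frac d{dt}\langle P_2\rangle$.

For the second integral, $\partial_tN=\frac12\Delta N$ gives

$$(\tfrac12\Delta+\partial_t)\chi=g''(u)\Big[\frac mu\chi_0'\,\Delta N+\frac{m^2}{2u^2}\chi_0''\,|\nabla N|^2\Big].$$

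(Since $u\ge e^{-m}$, Lemma 3 does cover the product of this expression with the exceptional part of $H$.) The expression vanishes unless $u/m\le|N-u|\le2u/m$. By Lemma 1, $|\Delta N|\le C\sqrt{K/t}\,N$ apart from exceptional terms. So (19) and (20) bound the second term on the right by

$$Cm^3\Big(m\cdot m^2\Theta\int_{T_1}^{T_1+S}\sqrt{K/t}\,dt+m^2\Theta\Big)+{\rm neg}\le Cm^{58}\Theta+{\rm neg}.\qquad∎$$

### E. Completion of the Proof

By (18), (19) and Lemmas 4 and 5,

$$|q(s)-q(T_1)|\le Cm^{58}\Theta+{\rm neg}\qquad(T_1\le s\le T_2).$$

Apply the Markov brothers' inequality repeatedly to $q-q(T_1)$ on this interval, and expand $q$ in its Taylor series at $T_1$. This gives

$$|q(t_0)-q(T_1)|\le\Big(\exp\frac{2m^2T_1}{T_2-T_1}-1\Big)(Cm^{58}\Theta+{\rm neg})\le\frac Cm\Theta+{\rm neg}.$$

Since $q(T_1)=g(u)+\Theta+{\rm neg}$ and $\Theta\ge0$, Lemma 4 yields $A(t_0)\ge g(u)-{\rm neg}$. With (12), this proves Theorem 1. ∎

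## VI. Asymptotics at Fixed NLD

In this section and the next, $L$ is fixed and constants may depend on it. Let $\nu=n/2$, let $G=\|Z\|^2/(2\sigma^2)$, which is Gamma with shape $\nu$, and put

$$\ell_n=\log\Gamma(\nu+1)-\nu\log(\nu/e)=\tfrac12\log(\pi n)+\tfrac1{6n}+O(n^{-3}).$$

Then

$$\log U=\nu\log(G/\nu)-\ell_n+n(\delta-\delta^*).\tag{22}$$

**Theorem 4.** *Uniformly in $\mu<2$,*

$$\Big|\frac{P_e(n,\delta)}{P_e^{\rm P}(n,\delta)}-1\Big|\le n^C\exp\Big(-\frac m8\min\{1,2-\mu\}\Big).$$

*For every $\delta$, the ratio $(1-P_e(n,\delta))/(1-P_e^{\rm P}(n,\delta))$ is within $2e^{-m/8}$ of 1. For fixed $1<\mu<2$,*

$$\frac{P_e(n,\delta)}{P_e^{SB}(n,\delta)}\to\frac{\Gamma(L+1-\mu)}{\Gamma(L)}.$$

*Proof.* By Corollary 1, the first two claims only require estimates of $\mathcal E$. Let $1\le\mu<2$. Bounding the minimum in (8) by a weighted geometric mean gives $\mathcal E\le e^{-m(2-\mu)/8}\,\mathbb E\tilde U^{\mu-1}$. By Stirling's formula,

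$$\mathbb E\tilde U^{\mu-1}=(e\mu)^{-\nu(\mu-1)}\frac{\Gamma(\nu\mu+1)}{\Gamma(\nu+1)^\mu}\le Ce^{-nE_{sp}}.$$

By (22), $U>1$ means $G>\nu\mu+O(\log n)$. Integrating the Gamma density over a unit interval there gives $P_e^{\rm P}\ge c\Pr\{U>1\}\ge n^{-C}e^{-nE_{sp}}$. For $\mu<1$, monotonicity gives $P_e^{\rm P}\ge n^{-C}$, and (8) suffices.

The second claim follows from $\mathcal E\le e^{-m/8}\,\mathbb E\min\{1,1/\tilde U\}$ and the bound $1-P_e^{\rm P}\ge\frac12\mathbb E\min\{1,1/\tilde U\}$, which comes from (7).

Finally, put $\mu_n=\mu e^{\ell_n/\nu}$, so that $\mu_n\to\mu$. The density of $\log U$ at $x$ is proportional to $\exp(x-\nu\mu_n(e^{x/\nu}-1))$. This is at most $e^{(1-\mu_n)x}$ and tends to $e^{(1-\mu)x}$. Since $\Pr\{\Gamma_L<e^x\}\le\min\{1,e^x\}$, dominated convergence gives $P_e^{\rm P}/P_e^{SB}\to\mathbb E\,\Gamma_L^{1-\mu}$. ∎

## VII. Asymptotics at Fixed Error Probability

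### A. The Complete Expansion

**Theorem 5.** *Fix $0<\varepsilon<1$, and define $\delta_\varepsilon^{\rm P}(n)$ by $P_e^{\rm P}(n,\delta^{\rm P}_\varepsilon(n))=\varepsilon$. Then*

$$\delta_\varepsilon(n)=\delta_\varepsilon^{\rm P}(n)+O(e^{-m/8}).$$

*There are polynomials $a_j$ such that, with $z=Q^{-1}(\varepsilon)$ and for every $k$,*

$$\delta_\varepsilon(n)=\delta^*-\frac z{\sqrt{2n}}+\frac{\log(\pi n)}{2n}+\sum_{j=0}^{k-1}\frac{a_j(z)}{n^{1+j/2}}+O(n^{-1-k/2}).$$

*The same holds if only lattices are allowed. For $L=1$, with $\zeta$ the Riemann zeta function,*

$$a_0=\frac{z^2+2}6-\gamma_E,\qquad a_1=-\frac{z^3+(5+3\pi^2)z}{18\sqrt2},$$

$$a_2=\frac{6z^4+59z^2+193}{810}-\frac{\zeta(2)+2\zeta(3)}3(z^2-1).$$

*Proof.* Let $X_n=\nu\log(G/\nu)-\log\Gamma_L$, and let $x_\varepsilon$ be its upper $\varepsilon$-quantile. By (6) and (22),

$$n(\delta_\varepsilon^{\rm P}(n)-\delta^*)=\ell_n-x_\varepsilon.$$

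Stirling's series gives a complete expansion in powers of $1/\nu$, uniform on the complex disc $|s|\le\frac12$:

$$\log\mathbb Ee^{sX_n}=\nu[(1+s)\log(1+s)-s]-\tfrac12\log(1+s)+\log\frac{\Gamma(L-s)}{\Gamma(L)}-\frac s{12\nu(1+s)}+\cdots.$$

For real $w$, the product formula for the Gamma function gives

$$|\mathbb Ee^{iwX_n}|\le\prod_{j\ge0}\Big(1+\frac{\nu^2w^2}{(\nu+j)^2}\Big)^{-1/2}\le(1+w^2/4)^{-\nu/2}.$$

Fourier inversion, as in [19, Ch. XVI], therefore yields Edgeworth expansions of every order for the density and the distribution function of $X_n/\sqrt\nu$.

In particular, the density of $X_n$ is of order $n^{-1/2}$ between the quantiles $x_{\varepsilon'}$ with $\varepsilon'$ near $\varepsilon$. By Corollary 1, $\delta_\varepsilon(n)$ lies between the two values $\delta^{\rm P}_{\varepsilon\pm e^{-m/8}}(n)$. This proves the first claim.

Inverting the Edgeworth series gives the Cornish–Fisher expansion of $x_\varepsilon$ to every order. For $L=1$ the cumulants are $\kappa_1=\gamma_E-\frac12-\frac1{12\nu}+O(\nu^{-3})$ and

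$$\kappa_j=(-1)^j(j-2)!\,\nu+(j-1)!\Big(\frac{(-1)^j}2+\zeta(j)\Big)+O(1/\nu)\qquad(j\ge2).$$

Substitution gives

$$x_\varepsilon=\sqrt\nu\,z+\gamma_E-\frac{z^2+2}6+\frac{z^3+(5+3\pi^2)z}{36\sqrt\nu}+\frac1\nu\Big[\frac{\zeta(2)+2\zeta(3)}6(z^2-1)-\frac{6z^4+59z^2+58}{1620}\Big]+O(\nu^{-3/2}).$$

Subtracting this from $\ell_n$ gives $a_0,a_1,a_2$. ∎

### B. The Volume-to-Noise Ratio

The optimal VNR at error probability $\varepsilon$ is $e^{2(\delta^*-\delta_\varepsilon(n))}$. By Theorem 5 and (22), it differs by $O(e^{-m/8})$ from the upper $\varepsilon$-quantile of

$$e^{-1}G\,\big(\Gamma(\nu+1)\,\Gamma_L\big)^{-1/\nu}.$$

## VIII. Summary

The optimal NLD at a fixed error probability, and the optimal error probability above the critical NLD, agree with their Poisson values up to stretched-exponential errors. Any lattice with $W(\Lambda)\le\overline W$ attains them, for every fixed list size.

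Two limitations remain. First, we expect the error to be $e^{-cn}$, but we have not proved this. The exponent $1/250$ is not optimized, and the constants are too large for numerical use. Second, we make no claim about the relative error at or below the critical NLD.

## Appendix A: Proof of Lemma 1

Let $r=\|y\|=\sqrt{n^2+2nv}$. Differentiate $p$ radially, use the divergence theorem, and integrate by parts once in the axial coordinate. This gives

$$h=c_{n,t}\,e^{-r^2/2t}\int_{-n}^ne^{rx/t}(n^2-x^2)^{(n-1)/2}dx=c'_{n,t}\,e^{-(r-n)^2/2t}M(r),$$

with positive constants $c_{n,t},c'_{n,t}$ and

$$M(r)=\int_0^{2n/t}e^{-rx}\big[x(1-tx/2n)\big]^{(n-1)/2}dx.$$

Regard the last integrand as an unnormalized probability density. It is a Gamma density with shape $(n+1)/2$ and rate $r$, multiplied by a decreasing function. So its first two moments are bounded when $|r-n|\le4S$. Integration by parts gives

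$$r\,\mathbb E[x(1-tx/2n)]=\tfrac{n+1}2\,\mathbb E[1-tx/n].$$

Hence $-(\log M)'=\mathbb Ex=\frac12+O(S/n)$ in this range.

Let $v$ be on shell, and let $w$ be complex with $|w|\le\sqrt{t/K}$. Replacing $v$ by $v+w$ replaces $r$ by $r+w'$, where $w'=w(1+O(S/n))$. Since $S^{3/2}=o(n)$, we have $w'-w=O(1)$ and

$$|M(r+w')|\le M(r+{\rm Re}\,w')\le C|e^{-w/2}|M(r).$$

Also $(r-n)/t=\frac12+O(\sqrt{K/t})$, so the Gaussian factor is multiplied by a number of modulus at most $C|e^{-w/2}|$. Therefore

$$|e^wh(v+w)|\le Ch(v)\qquad(|w|\le\sqrt{t/K}).$$

Cauchy's estimates now give

$$|(1+\partial_v)^lh|\le C\,l!\,(K/t)^{l/2}h,\qquad|\partial_v^lh|\le C\,l!\,(K/\tau)^{l/2}h.$$

These imply the stated derivative bounds. They also show that $h(v+w)\ge h(v)/2$ for real $|w|\le c\min\{1,\sqrt{t/K}\}$. Since $p$ is decreasing in $v$ with values in $[0,1]$, integration on both sides of $v$ gives

$$h\le C\max\{1,\sqrt{K/t}\}\,p(1-p).$$

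The bound on $\Delta p$ follows from $\Delta p=-(1+\partial_v)h-(2v/n)\partial_vh$. ∎

## Appendix B: Proof of Lemma 2

Let $x_i=(y-s_i)/n$. Then $\nabla v_i=x_i$ and the Hessian of $v_i$ is $I/n$. On shell, $\|x_i\|^2\le2$ and

$$x_i\cdot x_j=\rho_{ij}+\frac{v_i+v_j}n=\rho_{ij}+O(n^{-1/2}).$$

This gives the estimate of $G_0=(x_i\cdot x_j)h_ih_j$.

View the pairs as the $k\le m+2$ edges of a multigraph without loops. By the chain rule, the $k_j$ derivatives of $p_j$ give a sum over partial pairings of the edge ends at $j$. Each paired couple contributes $I/n$, and each unpaired end contributes $x_j$. If there are $a$ couples, the scalar factor is $\partial_v^{k_j-a}p_j$, where $k_j-a\ge1$.

Call an edge *linked* if one of its ends is paired. An unlinked edge contributes $x_i\cdot x_j$. The linked edges form paths and cycles, each with at least two edges. A path or cycle with $l$ edges contributes at most $2n^{1-l}\le(2n^{-1/2})^l$ in absolute value. A given set of $l$ linked edges admits at most $(2k)^{2l}$ pairings. So, after summing over the pairings, each linked edge costs at most $8k^2n^{-1/2}\le\xi/4$. Lemma 1 now gives (a).

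For (b), expand $(D_{ij}-\rho)^lD_{ij}$ in the same way, and group the terms by their linked edges and pairings. Write $\partial_i=\partial/\partial v_i$. Each of the $l$ centered factors that is not linked contributes

$$(x_i\cdot x_j)\partial_i\partial_j-\rho.$$

Every term also contains a factor $\partial_i\partial_j$, coming from the last edge or from the linked edges. This factor turns $p_ip_j$ into $h_ih_j$.

To bound the rest, give polynomials in $\partial_i,\partial_j$ the submultiplicative norm

$$\Big\|\sum c_{aa'}(1+\partial_i)^a(1+\partial_j)^{a'}\Big\|=\sum|c_{aa'}|\,m^{-4(a+a')}.$$

By Lemma 1, each polynomial that occurs, applied to $h_ih_j$, is bounded by its norm times $h_ih_j$. An unlinked centered factor has norm at most $3m^{-4}|\rho|+\xi/2$. A linked edge costs at most $(1+m^{-4})^2\xi/4\le\xi/2$. The last edge, if unlinked, costs at most $|\rho|+\xi/2$. Summing over the sets of linked edges gives (b). ∎

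## Appendix C: Proof of Lemma 3

Let $\psi$ be the convolution of $\varphi_t$ with the surface measure of $\partial B$, so that $\int\psi=|B|$. Put $\psi_i=\psi(y-s_i)$ and $w_i=(\|y-s_i\|+2n)/t_0$.

The Hermite polynomial formula gives $|\partial^\alpha\varphi_t(x)|\le((\|x\|+|\alpha|)/t_0)^{|\alpha|}\varphi_t(x)$. Place either all derivatives on $\varphi_t$, or one on $1_B$ and the rest on $\varphi_t$. This shows that

$$\bar p_i\le w_i^{2m}\min\{p_i,\psi_i\}.$$

On shell, $w_i^{2m}=e^{O(m^2)}$. Let $X_1=\sum_{\text{off shell}}\bar p_i$ and $X_2=\sum_{\text{remote}}p_ip_j$, and note that $X_2\le N\sqrt{X_2}$. The integrand in the lemma is then at most

$$e^{O(m^3)}e^{-N/4}\Big(\sum_{k=1}^{2m+2}X_1^k+\sqrt{X_2}\Big).$$

Since $K=m^4$, it suffices to bound the averages of $e^{-N/4}X_1^k$ and $\sqrt{X_2}$ by $e^{O(m^3)-cK}$.

*Off-shell indices.* Hölder's inequality gives

$$X_1^k\le N^{k-1}\sum_{\text{off shell}}w_i^{2mk}\psi_i.$$

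The factor $N^{k-1}e^{-N/4}$ is $e^{O(m\log m)}$. The function $\psi/|B|$ is the density of $x+w$, with $x$ uniform on $\partial B$ and $w\sim N(0,tI)$ independent.

By (17), $v(x+w)$ is the sum of an $N(0,t)$ variable and $t\chi_n^2/(2n)$. It is therefore off shell with probability at most $Ce^{-cK}$. The moments of order $O(m^2)$ of $(\|x+w\|+2n)/t_0$ are $e^{O(m^3)}$. The Cauchy–Schwarz inequality gives the required bound.

*Remote pairs.* Stirling's formula gives $1_B\le e^{-v}\le n|B|\varphi_n$. So $p\le n|B|\varphi_a$ with $a=n+t$. Put $a'=n(1+1/S)$, and note that $a'/a\ge1+1/(2S)$. We use the identity

$$\varphi_a(y-s_i)\varphi_a(y-s_j)=\varphi_{2a}(s_i-s_j)\,\varphi_{a/2}\Big(y-\frac{s_i+s_j}2\Big).$$

Convolving it with $\varphi_{(a'-a)/2}$ gives $\varphi_{a'}(y-s_i)\varphi_{a'}(y-s_j)$ times the ratio $\varphi_{2a}(s_i-s_j)/\varphi_{2a'}(s_i-s_j)$.

A remote pair has $\|s_i-s_j\|^2>2na'$. For such a pair the ratio is at most

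$$\exp\Big(\frac n2\Big[\log\frac{a'}a-\frac{a'}a+1\Big]\Big)\le e^{-cn/S^2}.$$

By concavity of the square root,

$$\big\langle\sqrt{X_2}\big\rangle\le\Big\langle\sqrt{X_2*\varphi_{(a'-a)/2}}\Big\rangle\le n|B|e^{-cn/S^2}\Big\langle\sum_i\varphi_{a'}(y-s_i)\Big\rangle=nu\,e^{-cn/S^2}.$$

Since $n/S^2\sim m^{50}$, this completes the proof. ∎
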